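\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\etr}{etr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wishart moments for any number of disjoint principal minors]{Wishart moments for any number of disjoint principal minors: an explicit formula and a sharp upper bound}
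\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1934, Wilks asked for the joint moments of $d$ disjoint principal minors of a Wishart random matrix. An explicit formula is known for $d=2$, and a recursion is known for nonnegative integer exponents. This paper evaluates these moments for every $d$, every positive definite scale matrix, and all exponents for which they exist. The answer is a geometrically convergent hypergeometric series in block analogs of the zonal polynomials, which reduces to the function ${}_2F_1$ of matrix argument when $d=2$. Additionally, for exponents of a common sign, the supremum of the moment over all correlation structures is shown to be the corresponding moment of embedded principal minors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Wishart distribution \cite{Wishart} describes the scatter matrix of a multivariate normal sample. The determinants of its diagonal blocks measure the dispersion of groups of variables, and several classical test statistics are products and ratios of such determinants. The exact study of these statistics therefore calls for joint moments of principal minors.

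Let $\mathcal{S}^p$ and $\mathcal{S}_{++}^p$ be the sets of real symmetric and of positive definite $p\times p$ matrices. Write $|\cdot|$ for the determinant and $\etr(\cdot)=\exp\{\tr(\cdot)\}$. Given $\alpha\in\N\cup(p-1,\infty)$ and $\Sigma\in\mathcal{S}_{++}^p$, the notation $\XX\sim\WW_p(\alpha,\Sigma)$ means that $\XX$ is a nonnegative definite random matrix such that
\begin{equation}\label{eq:Lt}
\EE\{\etr(-T\XX)\}=|I_p+2T\Sigma|^{-\alpha/2}
\end{equation}
for all $T\in\mathcal{S}^p$ with $\Sigma^{-1}+2T\in\mathcal{S}_{++}^p$. When $\alpha>p-1$, this law has the density $|X|^{(\alpha-p-1)/2}\etr(-\Sigma^{-1}X/2)/\{|2\Sigma|^{\alpha/2}\Gamma_p(\alpha/2)\}$ on $\mathcal{S}_{++}^p$.

Split $\XX$ and $\Sigma$ into blocks $\XX_{ij}$ and $\Sigma_{ij}$ of size $p_i\times p_j$, where $p_1+\dots+p_d=p$. Wilks \cite{Wilks} computed the joint moments of embedded principal minors (see also \cite{GORembedded}) and left open the evaluation of
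\begin{equation}\label{eq:Wilks}
\EE\Bigg(\prod_{i=1}^d|\XX_{ii}|^{\nu_i}\Bigg).
\end{equation}
Genest, Ouimet and Richards \cite{GOR} settled the case $d=2$ by means of the Gaussian hypergeometric function of matrix argument. For general $d$, Gaunt and Ouimet \cite{GO} recently obtained a finite recursion when the $\nu_i$ are nonnegative integers. They point out that it does not terminate for other exponents, and that no analog of the two-block formula is available for $d\geq3$.

The first result of this paper (Theorem~\ref{thm:1}) supplies such a formula for every $d$. It holds for all block sizes, all $\Sigma\in\mathcal{S}_{++}^p$, and all complex exponents for which \eqref{eq:Wilks} converges absolutely. It also covers singular Wishart matrices whose diagonal blocks are invertible. As in ${}_2F_1$, the parameters $\alpha,\nu_1,\dots,\nu_d$ enter the series only through partitional rising factorials, and these multiply universal polynomials given by a finite sum of traces. One consequence is a formula for the nonnull moments of the likelihood ratio criterion for the independence of $d$ sets of variables (Corollary~\ref{cor:1}).

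The case $\alpha=p_1=\dots=p_d=1$ is that of Gaussian absolute moments, for which Nabeya \cite{Nabeya} found the bivariate formula and Ogasawara \cite{Ogasawara} gave series in all dimensions. For $1\times1$ blocks, Laguerre expansions of the joint law of the diagonal go back to Krishnamoorthy and Parthasarathy \cite{KP}, and the idea of rescaling them to secure convergence appears in the work of Royen \cite{Royen}. The proof of Theorem~\ref{thm:1} carries this approach over to matrix blocks, using the Laguerre polynomials of Constantine \cite{Constantine}. The polynomials that arise are related to the invariant polynomials of Davis \cite{Davis}, whose theory is not needed here.

Bounds on \eqref{eq:Wilks} have also been studied. It was conjectured in \cite{GOR24} that, for $\alpha>p-1$ and nonnegative exponents,
\begin{equation}\label{eq:WPI}
\EE\Bigg(\prod_{i=1}^d|\XX_{ii}|^{\nu_i}\Bigg)\geq\prod_{i=1}^d\EE(|\XX_{ii}|^{\nu_i}),
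\end{equation}
and the case $d=2$ was treated in \cite{GOR}. This inequality has now been proved by Zhao \cite{Zhao1} and Wang \cite{Wang}. Versions for two groups of blocks are given in \cite{Zhao2}, and the Gaussian product inequality is due to Ouimet and Greaves \cite{OG}. Inequalities for negative and mixed exponents can be found in \cite{GOR24}.

The second result of this paper (Theorem~\ref{thm:2}) is the optimal bound in the opposite direction. If the exponents share a sign and the diagonal blocks of $\Sigma$ are fixed, then the supremum of \eqref{eq:Wilks} is Wilks' moment for embedded minors of the same sizes.

Section~\ref{sec:definitions} sets up the notation. The results are given in Section~\ref{sec:results}, and their proofs in Section~\ref{sec:proofs}. Appendix~\ref{app:lemmas} holds three technical lemmas.

\section{Definitions}\label{sec:definitions}

Throughout, $a=\alpha/2$, the spectral norm is $\|\cdot\|$, and $\prec,\preceq$ refer to the Loewner order. For $m\in\N$ and a partition $\kappa=(n_1,n_2,\ldots)$ of weight $|\kappa|$, set
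\[
\Gamma_m(b)=\pi^{m(m-1)/4}\prod_{j=1}^m\Gamma\Big(b-\frac{j-1}{2}\Big),\qquad (b)_\kappa=\prod_{j\geq1}\Big(b-\frac{j-1}{2}\Big)_{n_j},
\]
where $(b)_n=b(b+1)\cdots(b+n-1)$.

The zonal polynomial $C_\kappa(M)$ is normalized as in \cite[Definition~7.2.1]{Muirhead}. It is a polynomial in $\tr M,\tr M^2,\ldots$ whose coefficients do not depend on the size of $M$. The $C_\kappa$ with at most $m$ parts form a basis of the orthogonally invariant polynomials on $\mathcal{S}^m$, and the others vanish there. For the former, put $C^*_\kappa(M)=C_\kappa(M)/C_\kappa(I_m)$.

The following identities are in \cite[Sections~7.2--7.3]{Muirhead}. Here $A,B,M\in\mathcal{S}^m$, $Z\in\mathcal{S}^m_{++}$, and $\mathrm{d}H$ is Haar probability measure. The second series requires $\|M\|<1$, and the last integral requires $b>(m-1)/2$.
\begin{gather}
\etr(M)=\sum_\kappa\frac{C_\kappa(M)}{|\kappa|!},\qquad |I_m-M|^{-b}=\sum_\kappa(b)_\kappa\frac{C_\kappa(M)}{|\kappa|!},\label{eq:series}\\
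\int_{O(m)}C_\kappa(HAH^\top B)\rd H=C^*_\kappa(A)\,C_\kappa(B),\label{eq:split}\\
\int_{\mathcal{S}^m_{++}}\etr(-ZY)\,|Y|^{b-(m+1)/2}C_\kappa(Y)\rd Y=\Gamma_m(b)\,(b)_\kappa\,|Z|^{-b}\,C_\kappa(Z^{-1}).\label{eq:gamma}
\end{gather}
For $c>(m-1)/2$, the series
\[
{}_2F_1(b,b';c;M)=\sum_\kappa\frac{(b)_\kappa(b')_\kappa}{(c)_\kappa}\,\frac{C_\kappa(M)}{|\kappa|!}
\]
converges absolutely when $\|M\|<1$; see \cite[Theorem~6.3]{GR}.

Now fix $\bb p=(p_1,\ldots,p_d)$, and view $\OO=O(p_1)\times\dots\times O(p_d)$ as a group of block diagonal matrices. The letter $K$ stands for a tuple $(\kappa_1,\ldots,\kappa_d)$ of partitions, where $\kappa_i$ has at most $p_i$ parts. Write $k_i=|\kappa_i|$ and $|K|=k_1+\dots+k_d$.

Let $Q\in\mathcal{S}^p$ and let $U=\diag(U_1,\ldots,U_d)$ with $U_i\in\mathcal{S}^{p_i}$. For a partition $\lambda$ of $k$, the \emph{block zonal polynomials} $C^K_\lambda(Q)$ are the coefficients in
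\begin{equation}\label{eq:block.zonal}
\int_\OO C_\lambda(HUH^\top Q)\rd H=\sum_{|K|=k}C_\lambda^K(Q)\prod_{i=1}^dC^*_{\kappa_i}(U_i).
\end{equation}
This expansion exists and is unique, because the left-hand side is a polynomial in $U$, homogeneous of degree $k$ and orthogonally invariant in each $U_i$. Each $C_\lambda^K$ is homogeneous of degree $k$ in $Q$.

These polynomials have a closed form. Let $\mathcal{M}_k$ be the set of perfect matchings of $\{1,\ldots,2k\}$, and let $\mathfrak e=\{\{1,2\},\{3,4\},\ldots\}$. Say that $\mathfrak n\in\mathcal{M}_k$ has type $(r_1,r_2,\ldots)$ if the cycles of $\mathfrak e\cup\mathfrak n$ have lengths $2r_1,2r_2,\ldots$. Let $\gamma_\lambda(\mathfrak n)$ be the coefficient of $\prod_j\tr M^{r_j}$ in $C_\lambda(M)$, divided by the number of matchings of that type. (For the use of matchings in Wishart calculations, see \cite{Matsumoto}.)

Cut $\{1,\ldots,2k\}$ into consecutive intervals of lengths $2k_1,\ldots,2k_d$. Given $\mathfrak m_i\in\mathcal{M}_{k_i}$ for each $i$, place $\mathfrak m_i$ on the $i$th interval, give its edges the color $i$, and call the resulting matching $\mathfrak m$. To a cycle of $\mathfrak m\cup\mathfrak n$ whose successive $\mathfrak m$-edges have colors $i_1,\ldots,i_l$, attach the number $\tr(Q_{i_1i_2}Q_{i_2i_3}\cdots Q_{i_li_1})$. Let $\tr_{\mathfrak m,\mathfrak n}(Q)$ be the product of these numbers over all cycles. Lemma~\ref{lem:trace} shows that
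\begin{equation}\label{eq:trace}
C_\lambda^K(Q)=\frac{k!}{k_1!\cdots k_d!}\sum_{\mathfrak m_1,\ldots,\mathfrak m_d}\ \sum_{\mathfrak n\in\mathcal{M}_k}\gamma_{\kappa_1}(\mathfrak m_1)\cdots\gamma_{\kappa_d}(\mathfrak m_d)\,\gamma_\lambda(\mathfrak n)\,\tr_{\mathfrak m,\mathfrak n}(Q).
\end{equation}

Finally, for $\bb s\in\C^d$ and $a>\max_i(p_i-1)/2$, define
\begin{equation}\label{eq:F}
\begin{aligned}
F_{\bb p}(\bb s;a;Q)&=\sum_K\frac{(s_1)_{\kappa_1}\cdots(s_d)_{\kappa_d}}{(a)_{\kappa_1}\cdots(a)_{\kappa_d}}\,\Theta_K(a;Q),\\
\Theta_K(a;Q)&=\sum_{|\lambda|=|K|}(a)_\lambda\,\frac{C_\lambda^K(Q)}{|\lambda|!}.
\end{aligned}
\end{equation}
By \eqref{eq:series} and \eqref{eq:block.zonal}, whenever $0\preceq U\preceq I_p$ and $\|Q\|<1$, one has
\begin{equation}\label{eq:gen}
\int_\OO|I_p-HUH^\top Q|^{-a}\rd H=\sum_{k=0}^\infty\sum_{|K|=k}\Theta_K(a;Q)\prod_{i=1}^dC^*_{\kappa_i}(U_i).
\end{equation}
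Termwise integration is allowed because $\|U^{1/2}H^\top QHU^{1/2}\|\leq\|Q\|$ for all $H$.

\section{Results}\label{sec:results}

The first theorem evaluates \eqref{eq:Wilks} in general. It involves a block diagonal matrix $D$ that can be chosen freely, subject to one inequality.

\begin{theorem}\label{thm:1}
Let $\XX\sim\WW_p(\alpha,\Sigma)$, where $\Sigma\in\mathcal{S}_{++}^p$, $\alpha\in\N\cup(p-1,\infty)$ and $\alpha>\max_ip_i-1$. Take any $D=\diag(D_1,\ldots,D_d)$ with $D_i\in\mathcal{S}^{p_i}_{++}$ and $\Sigma\prec2D$, and put $Q=I_p-D^{-1/2}\Sigma D^{-1/2}$.

Then the series $F_{\bb p}(\bb s;a;Q)$ converges absolutely for all $\bb s\in\C^d$, and its sum is entire in $\bb s$. If $\mathrm{Re}(\nu_i)>-a+(p_i-1)/2$ for every $i$, one has
\begin{equation}\label{eq:main}
\EE\Bigg(\prod_{i=1}^d|\XX_{ii}|^{\nu_i}\Bigg)=\Bigg\{\prod_{i=1}^d|2D_i|^{\nu_i}\frac{\Gamma_{p_i}(a+\nu_i)}{\Gamma_{p_i}(a)}\Bigg\}F_{\bb p}(-\bb\nu;a;Q).
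\end{equation}
For $d\geq2$, the choice $D_i=(d/2)\Sigma_{ii}$ is always allowed. Thus, if $R$ denotes the matrix with blocks $R_{ij}=\Sigma_{ii}^{-1/2}\Sigma_{ij}\Sigma_{jj}^{-1/2}$, then
\begin{equation}\label{eq:canonical}
\EE\Bigg(\prod_{i=1}^d|\XX_{ii}|^{\nu_i}\Bigg)=\Bigg\{\prod_{i=1}^d\Big(\frac d2\Big)^{p_i\nu_i}\EE(|\XX_{ii}|^{\nu_i})\Bigg\}F_{\bb p}\Big(-\bb\nu;a;I_p-\frac2dR\Big).
\end{equation}

More generally, suppose that $\alpha>p-1$, that $a_0=a+\nu_0>(p-1)/2$, and that $T\in\mathcal{S}^p$ satisfies $\Sigma^{-1}-2T\succ0$. Let $D$ and $Q$ be built as above from $\Sigma_T=(\Sigma^{-1}-2T)^{-1}$ instead of $\Sigma$. If $\mathrm{Re}(\nu_i)>-a_0+(p_i-1)/2$ for every $i\in\{1,\ldots,d\}$, one has
\begin{equation}\label{eq:tilted}
\begin{aligned}
&\EE\Bigg\{\etr(T\XX)\,|\XX|^{\nu_0}\prod_{i=1}^d|\XX_{ii}|^{\nu_i}\Bigg\}\\
&\quad=\frac{|2\Sigma_T|^{a_0}\Gamma_p(a_0)}{|2\Sigma|^a\Gamma_p(a)}\Bigg\{\prod_{i=1}^d|2D_i|^{\nu_i}\frac{\Gamma_{p_i}(a_0+\nu_i)}{\Gamma_{p_i}(a_0)}\Bigg\}F_{\bb p}(-\bb\nu;a_0;Q).
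\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:error}
The proof shows that \eqref{eq:Wilks} is infinite for real exponents outside the stated range. It also gives a truncation bound. For any $\|Q\|<r<t<1$, the absolute values of the terms of \eqref{eq:F} with $|K|\geq n$ add up to at most
\begin{equation}\label{eq:error}
(r/t)^n\,|I_p-Q^2/r^2|^{-a/2}\prod_{i=1}^d{}_2F_1(s_i,\bar s_i;a;t^2I_{p_i})^{1/2}.
\end{equation}
\end{remark}

The next statement collects some special cases. Part (a) recovers \cite[Theorem~3.1]{GOR}, and part (b) gives a nonrecursive expression for the moments computed in \cite{GO}.

\begin{corollary}\label{cor:1}
In the setting of Theorem~\ref{thm:1}, the following hold.
\begin{enumerate}[\upshape(a)]
\item If $d=2$, then $F_{\bb p}(-\bb\nu;a;I_p-R)={}_2F_1(-\nu_1,-\nu_2;a;R_{12}R_{21})$.
\item If the $\nu_i$ are nonnegative integers, the series in \eqref{eq:main} is a finite sum, and \eqref{eq:main} holds without the condition $\Sigma\prec2D$.
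\item If $p_1=\dots=p_d=1$, then
\[
F_{\bb p}(-\bb\nu;a;Q)=\sum_{k_1,\ldots,k_d\geq0}\per_a(Q[\bb k])\prod_{i=1}^d\frac{(-\nu_i)_{k_i}}{(a)_{k_i}\,k_i!}.
\]
Here $Q[\bb k]$ repeats row and column $i$ of $Q$ exactly $k_i$ times, and $\per_a(M)=\sum_\pi a^{c(\pi)}\prod_jM_{j\pi(j)}$, where the permutation $\pi$ has $c(\pi)$ cycles. If $Q$ has rank one, this is the Lauricella function $F_A(a;-\bb\nu;a,\ldots,a;Q_{11},\ldots,Q_{dd})$.
\item If $\alpha>p-1$ and $h>-a+(p-1)/2$, the likelihood ratio criterion $\Lambda=|\XX|/\prod_i|\XX_{ii}|$ satisfies
\[
\EE(\Lambda^h)=\frac{\Gamma_p(a+h)}{\Gamma_p(a)}\Bigg\{\prod_{i=1}^d\frac{\Gamma_{p_i}(a)}{\Gamma_{p_i}(a+h)}\Bigg\}|I_p-Q|^h\,F_{\bb p}(h,\ldots,h;a+h;Q).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
With $\alpha=1$, part (c) gives $\EE(\prod_i|Z_i|^{2\nu_i})$ for every nondegenerate centered Gaussian vector and all $\nu_i>-1/2$. Suppose for instance that $d=3$, that the variances equal one, and that the correlations satisfy $r_{12}r_{13}r_{23}<0$. Put $\delta_i=1-r_{ij}r_{il}/r_{jl}$, where $\{i,j,l\}=\{1,2,3\}$. For $D=\diag(\delta_1,\delta_2,\delta_3)$, the matrix $D-\Sigma$ is nonnegative definite of rank one, so
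\[
\EE\Bigg(\prod_{i=1}^3|Z_i|^{2\nu_i}\Bigg)=\Bigg\{\prod_{i=1}^3\frac{(2\delta_i)^{\nu_i}\Gamma(\frac12+\nu_i)}{\sqrt\pi}\Bigg\}F_A\big(\tfrac12;-\bb\nu;\tfrac12,\tfrac12,\tfrac12;q_1,q_2,q_3\big),
\]
with $q_i=1-1/\delta_i$.
\end{remark}

The second theorem determines how large \eqref{eq:Wilks} can be when the marginal laws of the blocks are prescribed.

\begin{theorem}\label{thm:2}
Let $\XX\sim\WW_p(\alpha,\Sigma)$ with $\alpha>p-1$ and $\Sigma\in\mathcal{S}_{++}^p$, and label the blocks so that $p_1\leq\dots\leq p_d$. Let $\nu_1,\ldots,\nu_d$ be all nonnegative or all nonpositive. Put $N_i=\nu_i+\dots+\nu_d$ and $N_{d+1}=0$. If $a+N_i>(p_i-1)/2$ for every $i\in\{1,\ldots,d\}$, then
\begin{equation}\label{eq:upper}
\EE\Bigg(\prod_{i=1}^d|\XX_{ii}|^{\nu_i}\Bigg)\leq\prod_{i=1}^d|2\Sigma_{ii}|^{\nu_i}\frac{\Gamma_{p_i}(a+N_i)}{\Gamma_{p_i}(a+N_{i+1})}.
\end{equation}
The right-hand side is the supremum of the left-hand side over all $\Sigma\in\mathcal{S}^p_{++}$ with the same diagonal blocks. If $a+N_i\leq(p_i-1)/2$ for some $i$, this supremum is infinite.
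\end{theorem}

\begin{remark}
For nonnegative exponents, the condition on the $N_i$ always holds, and \eqref{eq:WPI} and \eqref{eq:upper} together give the optimal two-sided bound
\[
1\leq\frac{\EE(\prod_i|\XX_{ii}|^{\nu_i})}{\prod_i\EE(|\XX_{ii}|^{\nu_i})}\leq\prod_{i=1}^d\frac{\Gamma_{p_i}(a+N_i)\,\Gamma_{p_i}(a)}{\Gamma_{p_i}(a+N_{i+1})\,\Gamma_{p_i}(a+\nu_i)}.
\]
When all blocks have the same size, \eqref{eq:upper} follows from H\"older's inequality, so its interest lies in unequal sizes. Exponents of mixed signs are covered by Theorem~\ref{thm:1}, but the supremum in that case is not determined here.
\end{remark}

\section{Proofs}\label{sec:proofs}

The two theorems are proved independently of each other, and neither proof uses \eqref{eq:WPI}. The lemmas quoted below are in Appendix~\ref{app:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The condition $0\prec\Sigma\prec2D$ is equivalent to $\|Q\|<1$. The matrix $(2D)^{-1/2}\XX(2D)^{-1/2}$ has law $\WW_p\{\alpha,(I_p-Q)/2\}$, and its $i$th diagonal block has determinant $|\XX_{ii}|/|2D_i|$. Hence one can assume that $2D=I_p$. For any symmetric $Q\prec I_p$, let $\EE_Q$ denote expectation under $\WW_p\{\alpha,(I_p-Q)/2\}$.

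\emph{Step 1: change of measure.} By \eqref{eq:Lt} and the uniqueness of Laplace transforms, the law under $\EE_Q$ has the density
\[
\rho_Q(X)=|I_p-Q|^{-a}\etr\{X-(I_p-Q)^{-1}X\}
\]
with respect to the law under $\EE_0$. Under $\EE_0$, the blocks $\XX_{ii}\sim\WW_{p_i}(\alpha,I_{p_i}/2)$ are independent. If $\|Q\|<1$, then \eqref{eq:Lt} also gives
\begin{equation}\label{eq:L2}
\EE_0(\rho_Q^2)=|I_p-Q|^{-2a}\,|2(I_p-Q)^{-1}-I_p|^{-a}=|I_p-Q^2|^{-a}<\infty.
\end{equation}

On nonnegative definite matrices, $\rho_Q$ lies between positive multiples of $\rho_{qI_p}$ and $\rho_{-qI_p}$, where $q=\|Q\|$. Under each of these two densities, the blocks are independent Wishart matrices. Therefore, for real exponents, \eqref{eq:Wilks} is finite if and only if $\nu_i>-a+(p_i-1)/2$ for all $i$. By dominated convergence, \eqref{eq:Wilks} is holomorphic in $\bb\nu$ on the corresponding product of half-planes.

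\emph{Step 2: Laguerre coefficients.} Let $\mathcal{H}$ be the space of functions of $(\XX_{11},\ldots,\XX_{dd})$ that are square integrable under $\EE_0$ and invariant under conjugation by $\OO$. With the notation of Lemma~\ref{lem:laguerre}, put
\[
\ell_K=\prod_{i=1}^d\ell_{\kappa_i}(\XX_{ii}),\qquad \eta_K=\EE_0(\ell_K^2)=\prod_{i=1}^d\frac{k_i!}{(a)_{\kappa_i}C_{\kappa_i}(I_{p_i})}.
\]
The $\ell_K$ are orthogonal and span the invariant polynomials in the blocks. These polynomials are dense in $\mathcal{H}$. Indeed, the blocks have exponential moments, so all polynomials are dense in the corresponding $L^2$ space, and averaging over $\OO$ is a contraction onto $\mathcal{H}$ that preserves polynomials.

By \eqref{eq:L2}, $\rho_Q$ has an orthogonal projection $\sum_Kb_K\ell_K$ onto $\mathcal{H}$. Consequently,
\begin{equation}\label{eq:parseval}
\EE_Q(f)=\sum_Kb_K\,\EE_0(f\ell_K),\qquad f\in\mathcal{H},
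\end{equation}
and this series converges absolutely.

To find $b_K$, take a block diagonal matrix $U$ with $0\preceq U\prec I_p$. Set $B=U(I_p-U)^{-1}$ and
\[
f(X)=\int_\OO\etr(-HBH^\top X)\rd H.
\]
This bounded function belongs to $\mathcal{H}$. Since $|I_p+B(I_p-Q)|=|I_p+B|\,|I_p-UQ|$, equation \eqref{eq:Lt} yields
\[
\EE_Q(f)=|I_p+B|^{-a}\int_\OO|I_p-HUH^\top Q|^{-a}\rd H.
\]
Moreover, $\EE_0(f\ell_K)=|I_p+B|^{-a}\prod_iC^*_{\kappa_i}(U_i)$ by Lemma~\ref{lem:laguerre}(ii). It follows from \eqref{eq:gen} and \eqref{eq:parseval} that
\[
\sum_{k=0}^\infty\sum_{|K|=k}\Theta_K(a;Q)\prod_{i=1}^dC^*_{\kappa_i}(U_i)=\sum_Kb_K\prod_{i=1}^dC^*_{\kappa_i}(U_i).
\]
Replace $U$ by $zU$, with $z\in[0,1]$, and compare the coefficients of $z^k$. The products $\prod_iC^*_{\kappa_i}(U_i)$ are linearly independent, so $b_K=\Theta_K(a;Q)$.

\emph{Step 3: convergence.} Let $\|Q\|<r<t<1$. Step 2 applies to $Q/r$, and $\Theta_K$ is homogeneous of degree $|K|$. Thus Bessel's inequality and \eqref{eq:L2} give
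\[
\sum_Kr^{-2|K|}\,\Theta_K(a;Q)^2\,\eta_K\leq|I_p-Q^2/r^2|^{-a}.
\]
On the other hand,
\[
\begin{aligned}
\sum_{|K|\geq n}\frac{r^{2|K|}}{\eta_K}\prod_{i=1}^d\frac{|(s_i)_{\kappa_i}|^2}{(a)_{\kappa_i}^2}
&\leq\Big(\frac rt\Big)^{2n}\prod_{i=1}^d\sum_{\kappa_i}\frac{|(s_i)_{\kappa_i}|^2}{(a)_{\kappa_i}}\,\frac{C_{\kappa_i}(t^2I_{p_i})}{k_i!}\\
&=\Big(\frac rt\Big)^{2n}\prod_{i=1}^d{}_2F_1(s_i,\bar s_i;a;t^2I_{p_i}).
\end{aligned}
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:error}. If $|s_i|\leq L$, then $|(s_i)_{\kappa_i}|\leq(L+p_i-1)_{\kappa_i}$, as one sees factor by factor. The convergence is therefore locally uniform in $\bb s$, and the sum is entire.

\emph{Step 4: evaluation.} For $\bb\nu\in[0,\infty)^d$, the function $f=\prod_i|\XX_{ii}|^{\nu_i}$ lies in $\mathcal{H}$. By Lemma~\ref{lem:laguerre}(iii),
\[
\EE_0(f\ell_K)=\prod_{i=1}^d\frac{\Gamma_{p_i}(a+\nu_i)}{\Gamma_{p_i}(a)}\,\frac{(-\nu_i)_{\kappa_i}}{(a)_{\kappa_i}}.
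\]
Substituting this in \eqref{eq:parseval} proves \eqref{eq:main} for nonnegative exponents. Both sides are holomorphic in $\bb\nu$ by Steps 1 and 3, so \eqref{eq:main} holds on the whole stated range.

\emph{Step 5: the other two formulas.} Let $d\geq2$. Write a nonzero $x\in\R^p$ as $x_1+\dots+x_d$, where $x_i\in\R^p$ is supported on the $i$th block. The $x_i$ are not all equal, so strict convexity gives $x^\top\Sigma x<d\sum_ix_i^\top\Sigma x_i$. This means that $\Sigma\prec2D$ for $D_i=(d/2)\Sigma_{ii}$. Since $\EE(|\XX_{ii}|^{\nu_i})=|2\Sigma_{ii}|^{\nu_i}\Gamma_{p_i}(a+\nu_i)/\Gamma_{p_i}(a)$, formula \eqref{eq:canonical} follows.

For \eqref{eq:tilted}, proceed as in \cite{GOR}. The $\WW_p(\alpha,\Sigma)$ density multiplied by $\etr(TX)|X|^{\nu_0}$ equals the $\WW_p(2a_0,\Sigma_T)$ density multiplied by $|2\Sigma_T|^{a_0}\Gamma_p(a_0)/\{|2\Sigma|^a\Gamma_p(a)\}$. It remains to apply \eqref{eq:main} to $\WW_p(2a_0,\Sigma_T)$.
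\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
(a) For $Q=I_p-R$, one has $|I_p-UQ|=|I_{p_1}-U_1R_{12}U_2R_{21}|$. Expand by \eqref{eq:series}, and apply \eqref{eq:split} on $O(p_1)$ and then on $O(p_2)$. The left-hand side of \eqref{eq:gen} becomes
\[
\sum_\kappa(a)_\kappa\frac{C_\kappa(R_{12}R_{21})}{|\kappa|!}\,C_\kappa^*(U_1)\,C^*_\kappa(U_2),
\]
where $\kappa$ has at most $\min(p_1,p_2)$ parts. Thus $\Theta_{(\kappa,\kappa)}=(a)_\kappa C_\kappa(R_{12}R_{21})/|\kappa|!$, and all other $\Theta_K$ vanish. This proves the claim. The eigenvalues of $R_{12}R_{21}$ are the squared canonical correlations, as are those of the matrix $PP^\top$ in \cite{GOR}.

(b) The factor $(-\nu_i)_{\kappa_i}$ vanishes when the first part of $\kappa_i$ exceeds $\nu_i$, so finitely many terms remain. For fixed $D$, both sides of \eqref{eq:main} are then polynomials in $\Sigma$, and they agree on the open set $0\prec\Sigma\prec2D$.

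(c) By \eqref{eq:gen}, $\Theta_K$ is the coefficient of $u_1^{k_1}\cdots u_d^{k_d}$ in $|I_d-UQ|^{-a}$, where $U=\diag(u_1,\ldots,u_d)$. This coefficient equals $\per_a(Q[\bb k])/\prod_ik_i!$; see \cite{VJ}. If $Q$ has rank one, then $|I_d-UQ|=1-\sum_iQ_{ii}u_i$. The coefficient is then $(a)_{k_1+\dots+k_d}\prod_i(Q_{ii}^{k_i}/k_i!)$, which gives the defining series of $F_A$.

(d) Take $T=0$, $\nu_0=h$ and $\nu_1=\dots=\nu_d=-h$ in \eqref{eq:tilted}, and note that $|\Sigma|/|D|=|I_p-Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
After a block diagonal congruence, one can assume that $\Sigma_{ii}=I_{p_i}/2$ for all $i$. Denote the left-hand side of \eqref{eq:upper} by $M(\alpha)$.

Let $\YY\sim\WW_p(\alpha,I_p/2)$, and let $\YY_{[m]}$ be its leading $m\times m$ submatrix. By Bartlett's decomposition, $|\YY_{[m]}|=\xi_1\cdots\xi_m$ for all $m$, where the $\xi_j$ are independent gamma variables with shapes $a-(j-1)/2$ and unit scale. This gives Wilks' embedded moment
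\begin{equation}\label{eq:embedded}
M^*(\alpha):=\EE\Bigg(\prod_{i=1}^d|\YY_{[p_i]}|^{\nu_i}\Bigg)=\prod_{j=1}^{p_d}\EE\Big(\xi_j^{\sum_{i:\,p_i\geq j}\nu_i}\Big).
\end{equation}
It is finite exactly when $a+N_i>(p_i-1)/2$ for all $i$. In that case, it equals $\prod_i\Gamma_{p_i}(a+N_i)/\Gamma_{p_i}(a+N_{i+1})$, because for each $j$ the gamma factors with index $j$ in this product telescope. It thus suffices to show that $\sup_\Sigma M(\alpha)=M^*(\alpha)$.

\emph{Step 1: the supremum is at least $M^*(\alpha)$.} Let $V=(V_1,\ldots,V_d)$, where $V_i$ consists of the first $p_i$ columns of $I_p$. For $\varepsilon\in(0,1)$, the matrix $\Sigma_\varepsilon=\{(1-\varepsilon)V^\top V+\varepsilon I_p\}/2$ is positive definite and has the prescribed diagonal blocks. By \eqref{eq:Lt}, the law $\WW_p(\alpha,\Sigma_\varepsilon)$ converges weakly to that of $V^\top\YY V$ as $\varepsilon\to0$. The diagonal blocks of $V^\top\YY V$ are the $\YY_{[p_i]}$, so Fatou's lemma gives the claim, whether or not $M^*(\alpha)$ is finite.

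\emph{Step 2: the upper bound for nonnegative exponents.} The argument is by induction on $d$, with equality when $d=1$. For $d\geq2$, let $J$ index the first $d-1$ blocks, and put $g(\XX_{JJ})=\prod_{i<d}|\XX_{ii}|^{\nu_i}$. The function $g$ is nondecreasing in the Loewner order. Write
\[
\XX_{JJ}=\mathfrak S+\mathfrak B,\qquad \mathfrak B=\XX_{Jd}\XX_{dd}^{-1}\XX_{dJ}\succeq0.
\]
The Schur complement $\mathfrak S$ is a Wishart matrix of size $p-p_d$ with $\alpha-p_d$ degrees of freedom, independent of $(\XX_{Jd},\XX_{dd})$; see \cite[Theorem~3.2.10]{Muirhead}. Also, $|\XX|=|\XX_{dd}|\,|\mathfrak S|$.

Apply Lemma~\ref{lem:association} to $S\mapsto g(S+\mathfrak B)$, conditionally on $(\XX_{Jd},\XX_{dd})$. This gives
\[
M(\alpha)=\EE\{|\XX_{dd}|^{\nu_d}g(\XX_{JJ})\}\leq\frac{\EE\{|\XX|^{\nu_d}g(\XX_{JJ})\}}{\EE(|\mathfrak S|^{\nu_d})}.
\]
Weighting the density of $\XX$ by $|X|^{\nu_d}$ produces the law of $\XX'\sim\WW_p(\alpha+2\nu_d,\Sigma)$, and $\EE(|\XX|^{\nu_d})=\EE(|\XX_{dd}|^{\nu_d})\,\EE(|\mathfrak S|^{\nu_d})$. Hence
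\[
M(\alpha)\leq\frac{\Gamma_{p_d}(a+\nu_d)}{\Gamma_{p_d}(a)}\,\EE\Bigg(\prod_{i=1}^{d-1}|\XX'_{ii}|^{\nu_i}\Bigg).
\]
The induction hypothesis, applied to $\XX'_{JJ}$ with $a+\nu_d$ in place of $a$, yields \eqref{eq:upper}.

\emph{Step 3: the upper bound for nonpositive exponents.} Assume that $M^*(\alpha)<\infty$. Let $z$ be a centered Gaussian vector with covariance $\Sigma$, independent of $\XX$. Put $\XX^+=\XX+zz^\top$ and $\theta=(\XX^+)^{-1/2}z$. By a change of variables, the density of $(\XX^+,\theta)$ is proportional to
\[
|X|^{(\alpha-p)/2}\etr(-\Sigma^{-1}X/2)\,(1-\theta^\top\theta)^{(\alpha-p-1)/2},\qquad X\succ0,\quad\theta^\top\theta<1.
\]
So $\XX^+\sim\WW_p(\alpha+1,\Sigma)$ is independent of $\theta$, and $\theta$ has a spherically symmetric law that does not depend on $\Sigma$.

For a $p\times m$ matrix $E$ of rank $m$, the matrix determinant lemma gives
\[
|E^\top\XX E|=|E^\top\XX^+E|\,(1-\theta^\top P\theta),
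\]
where $P$ is the orthogonal projection onto the range of $(\XX^+)^{1/2}E$. Therefore,
\begin{equation}\label{eq:one.step}
M(\alpha)=\EE\Bigg\{w(P_1,\ldots,P_d)\prod_{i=1}^d|\XX^+_{ii}|^{\nu_i}\Bigg\}.
\end{equation}
Here $P_i$ is an orthogonal projection of rank $p_i$ that depends only on $\XX^+$, and for fixed projections,
\[
\begin{aligned}
w(P_1,\ldots,P_d)&=\EE\Bigg\{\prod_{i=1}^d(1-\theta^\top P_i\theta)^{\nu_i}\Bigg\}\\
&=\sum_{n_1,\ldots,n_d\geq0}\Bigg\{\prod_{i=1}^d\frac{(-\nu_i)_{n_i}}{n_i!}\Bigg\}\EE\Bigg\{\prod_{i=1}^d(\theta^\top P_i\theta)^{n_i}\Bigg\}.
\end{aligned}
\]
All terms of this series are nonnegative.

By spherical symmetry, the last expectation equals the same moment for a standard Gaussian vector, times a positive constant that does not depend on the $P_i$. By Wick's formula, the Gaussian moment is a sum of products of traces $\tr(P_{i_1}\cdots P_{i_l})$. The matrix $P_{i_1}\cdots P_{i_l}$ has norm at most one and rank at most $\min_jp_{i_j}$. Its trace is thus at most $\min_jp_{i_j}$ in absolute value, and it equals $\min_jp_{i_j}$ when the ranges of $P_1,\ldots,P_d$ are nested. Hence $w\leq w^*$, where $w^*$ is the value of $w$ at any nested family.

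Now apply the same decomposition to $\YY$ and its embedded minors. The projections are then nested, so $M^*(\alpha)=w^*M^*(\alpha+1)$. Together with \eqref{eq:one.step}, this gives
\[
\frac{M(\alpha)}{M^*(\alpha)}\leq\frac{M(\alpha+1)}{M^*(\alpha+1)}\leq\dots\leq\frac{M(\alpha+n)}{M^*(\alpha+n)},\qquad n\in\N.
\]
For large $n$, H\"older's inequality yields
\[
M(\alpha+n)\leq\prod_{i=1}^d\Bigg\{\frac{\Gamma_{p_i}(a+n/2+d\nu_i)}{\Gamma_{p_i}(a+n/2)}\Bigg\}^{1/d}.
\]
As $n\to\infty$, this bound and $M^*(\alpha+n)$ are both asymptotic to $(n/2)^{p_1\nu_1+\dots+p_d\nu_d}$. It follows that $M(\alpha)\leq M^*(\alpha)$, which completes the proof.
\end{proof}

\appendix

\section{Technical lemmas}\label{app:lemmas}

The first lemma justifies the closed form given in Section~\ref{sec:definitions}.

\begin{lemma}\label{lem:trace}
The polynomials defined by \eqref{eq:block.zonal} satisfy \eqref{eq:trace}.
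\end{lemma}

\begin{proof}
On $\mathcal{S}^m$, let $\partial$ be the matrix of operators $\partial_{jj'}=\frac12(1+\delta_{jj'})\,\partial/\partial U_{jj'}$. The functional $\phi\mapsto C_\kappa(\partial)\phi(0)$ takes $\etr(UY)$ to $C_\kappa(Y)$, and it is unchanged when $\phi(U)$ is replaced by $\phi(HUH^\top)$ with $H$ orthogonal. By \eqref{eq:series} and \eqref{eq:split},
\[
\int_{O(m)}\etr(HUH^\top Y)\rd H=\sum_\sigma C^*_\sigma(U)\frac{C_\sigma(Y)}{|\sigma|!}.
\]
Applying the functional to both sides shows that it takes $C_\sigma^*$ to $|\kappa|!$ if $\sigma=\kappa$, and to zero otherwise. Let $\partial_i$ be the operator matrix for $U_i$. Then \eqref{eq:block.zonal} gives
\begin{equation}\label{eq:diff}
k_1!\cdots k_d!\,C_\lambda^K(Q)=C_{\kappa_1}(\partial_1)\cdots C_{\kappa_d}(\partial_d)\,C_\lambda(UQ)\big|_{U=0}.
\end{equation}

Writing the traces in coordinates, one obtains
\[
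C_\lambda(UQ)=\sum_{\bb j\in\{1,\ldots,p\}^{2k}}c(\bb j)\prod_{r=1}^kU_{j_{2r-1}j_{2r}},\qquad c(\bb j)=\sum_{\mathfrak n\in\mathcal{M}_k}\gamma_\lambda(\mathfrak n)\prod_{\{t,t'\}\in\mathfrak n}Q_{j_tj_{t'}},
\]
where subscripts now refer to entries. The array $c$ is invariant under the permutations of positions that preserve $\mathfrak e$. Hence $\prod_r\partial_{j_{2r-1}j_{2r}}$ takes $C_\lambda(UQ)$ to $k!\,c(\bb j)$. In the same way,
\[
\prod_{i=1}^dC_{\kappa_i}(\partial_i)=\sum_{\mathfrak m_1,\ldots,\mathfrak m_d}\ \prod_{i=1}^d\gamma_{\kappa_i}(\mathfrak m_i)\sum_{\bb j}\prod_{r=1}^k\partial_{j_{2r-1}j_{2r}}.
\]
Here $\bb j$ is constant on each edge of $\mathfrak m$, and its value on an edge of color $i$ lies in the $i$th block. The sum of $\prod_{\{t,t'\}\in\mathfrak n}Q_{j_tj_{t'}}$ over these $\bb j$ is $\tr_{\mathfrak m,\mathfrak n}(Q)$. Thus \eqref{eq:diff} is \eqref{eq:trace}.
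\end{proof}

The second lemma gathers known properties of Constantine's Laguerre polynomials \cite{Constantine}. On $\mathcal{S}^m$, define the generalized binomial coefficients by $C^*_\kappa(I_m+Y)=\sum_\sigma\binom\kappa\sigma C^*_\sigma(Y)$. For $a>(m-1)/2$, set
\[
\ell_\kappa(Y)=\sum_\sigma\binom\kappa\sigma\frac{C_\sigma^*(-Y)}{(a)_\sigma}.
\]
The top-degree part of $\ell_\kappa$ is a nonzero multiple of $C_\kappa$, so the $\ell_\kappa$ form a basis of the invariant polynomials.

\begin{lemma}\label{lem:laguerre}
Let $\YY\sim\WW_m(2a,I_m/2)$, and let $\kappa,\sigma$ have at most $m$ parts.
\begin{enumerate}[\upshape(i)]
\item $\EE\{\ell_\kappa(\YY)\ell_\sigma(\YY)\}=\delta_{\kappa\sigma}\,|\kappa|!/\{(a)_\kappa C_\kappa(I_m)\}$.
\item For $B\succeq0$, $\EE\{\etr(-B\YY)\ell_\kappa(\YY)\}=|I_m+B|^{-a}\,C^*_\kappa\{I_m-(I_m+B)^{-1}\}$.
\item For $\nu\geq0$, $\EE\{|\YY|^\nu\ell_\kappa(\YY)\}=\Gamma_m(a+\nu)(-\nu)_\kappa/\{\Gamma_m(a)(a)_\kappa\}$.
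\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of \cite[Section~7.6]{Muirhead}, one has $(a)_\kappa C_\kappa(I_m)\ell_\kappa=L_\kappa^{a-(m+1)/2}$, and (i) is the orthogonality relation proved there. Part (ii) follows from \eqref{eq:gamma} and the definition of the binomial coefficients.

By \eqref{eq:gamma}, part (iii) amounts to the identity
\[
\sum_\sigma\binom\kappa\sigma(-1)^{|\sigma|}\frac{(b)_\sigma}{(a)_\sigma}=\frac{(a-b)_\kappa}{(a)_\kappa}
\]
at $b=a+\nu$. Suppose first that $b$ and $a-b$ exceed $(m-1)/2$. A matrix beta variable $\mathfrak U$ with parameters $(b,a-b)$ satisfies $\EE\{C^*_\sigma(\mathfrak U)\}=(b)_\sigma/(a)_\sigma$; see \cite[Theorem~7.2.10]{Muirhead}. Since $I_m-\mathfrak U$ is a matrix beta variable with parameters $(a-b,b)$, both sides equal $\EE\{C^*_\kappa(I_m-\mathfrak U)\}$. Both sides are rational in $(a,b)$, so the identity holds for all $b$ and all $a>(m-1)/2$.
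\end{proof}

The last lemma is a consequence of the positive dependence of Wishart eigenvalues \cite{DH}. Wang \cite[Section~2]{Wang} uses it to prove \eqref{eq:WPI}, and the argument is recalled for completeness.

\begin{lemma}\label{lem:association}
Let $\mathfrak S\sim\WW_m(\beta,\Psi)$ with $\beta>m-1$. Let $g\geq0$ be continuous on $\mathcal{S}^m_{++}$, of polynomial growth, and nondecreasing in the Loewner order. Then, for every $\nu\geq0$,
\[
\EE\{|\mathfrak S|^\nu g(\mathfrak S)\}\geq\EE(|\mathfrak S|^\nu)\,\EE\{g(\mathfrak S)\}.
\]
\end{lemma}

\begin{proof}
In distribution, $\mathfrak S=\Psi^{1/2}H\diag(x)H^\top\Psi^{1/2}$, where $H$ is Haar distributed on $O(m)$ and independent of $x$. The density of $x$ is proportional to
\[
\prod_ix_i^{(\beta-m-1)/2}e^{-x_i/2}\prod_{i<j}(x_i-x_j)
\]
on the set $x_1>\dots>x_m>0$, which is stable under coordinatewise maxima and minima. For $x,y$ in this set and $i<j$, the difference
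\[
(x_i\vee y_i-x_j\vee y_j)(x_i\wedge y_i-x_j\wedge y_j)-(x_i-x_j)(y_i-y_j)
\]
equals either $0$ or $|x_i-y_i|\,|x_j-y_j|$. The density is therefore multivariate totally positive of order two, so coordinatewise nondecreasing functions of $x$ are nonnegatively correlated \cite{KR}. Both $|\mathfrak S|^\nu=|\Psi|^\nu\prod_ix_i^\nu$ and $\EE\{g(\mathfrak S)\mid x\}$ are such functions.
\end{proof}

\end{document}
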